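\documentclass[11pt,leqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{btheorem}{Theorem}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Bt}{\widetilde{\mathbf{B}}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{\textbf{Coleman functions and reciprocity laws for de Rham representations over Lubin-Tate extensions}}
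\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We attach to each Iwasawa cohomology class of an arbitrary de Rham representation over a Lubin-Tate extension an analytic function of one variable with singularities along a set of period points. No $L$-analyticity is assumed. These functions compute all components of the dual exponential maps, describe the Iwasawa cohomology in its full rank, and lead to Perrin-Riou's reciprocity formula for non-analytic crystalline representations. Over an unramified field the regulator is interpolated by a series with a dense set of simple poles, and in general by no distribution.
\end{abstract}

\tableofcontents

\section{Introduction}

Since Coleman \cite{Col}, explicit reciprocity laws in local Iwasawa theory have rested on the principle that a norm compatible system of cohomology classes is encoded by a single analytic function. Over the cyclotomic tower this is so for every de Rham representation. The Taylor expansions of the function at the roots of unity give the dual exponential maps \cite{CC}. In the crystalline case its Mellin transform is Perrin-Riou's regulator, which computes the Iwasawa pairing \cite{PR,Co}.

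Let now $L$ be an extension of $\Qp$ of degree $d>1$, and let $L_\infty/L$ be a Lubin-Tate extension with group $\Gamma$ and character $\chi$. Berger and Fourquaux \cite{BF} constructed a big exponential map for $L$-analytic crystalline representations. Schneider and Venjakob \cite{SV} constructed a regulator for the Tate duals of such representations and proved that the two maps are adjoint. Sano and Venjakob \cite{SaV} deduced a reciprocity law of Colmez's type. M.~Schneider and Steingart \cite{SS} showed that the $\psi$-invariants of an $L$-analytic $(\vp,\Gamma)$-module are coadmissible, and that for the Tate dual of an $L$-analytic representation they are generated by Iwasawa cohomology.

The question behind this article is what remains without $L$-analyticity. The hypothesis is restrictive: it excludes $L\otimes V_p(A)$ for every nonzero abelian variety $A$ over $L$. There are two obstacles to removing it. Lubin-Tate $(\vp,\Gamma)$-modules are in general not overconvergent \cite{FX}. Moreover $H^1_{Iw}(V)$ has rank $d\cdot\dim V$, while the $\psi$-invariants of an $L$-analytic module of rank $\dim V$ only have rank $\dim V$. We show that both obstacles disappear if the Coleman function is allowed to have singularities.

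The singularities lie on a set $S$ of non-torsion points of the open unit disk $\B$ which does not depend on $V$. It is a union of compact $\Gamma$-orbits, $d-1$ in each fundamental annulus for $\vp$. The logarithms of its points are the Hodge-Tate periods of the conjugates of $\chi$, and we call them \emph{period points}.

Let $V$ be any $L$-linear de Rham representation of $G_L$. Put $W:=V^*(1)$ and
\[
\HH(V):=D(\Gamma,L)\otimes_{o_L[[\Gamma]]}H^1_{Iw}(L_\infty/L,V),
\]
where $D(\Gamma,L)$ is the algebra of locally $L$-analytic distributions. A class $z\in\HH(V)$ has specializations $z_{n,j}\in H^1(L_n,V(\chi^j))$. Forgetting the Hodge filtrations at the non-identity embeddings of $L$ gives an $L$-analytic $(\vp,\Gamma)$-module $M(V)$ on an annulus $\B_{(r_0,1)}$. Let $\iota_n$ denote Taylor expansion at a torsion point of level $n$.

\begin{btheorem}[Theorem \ref{thm:col}]
For every $z\in\HH(V)$ there is a unique section $F_z$ of $M(V)$ over $\B_{(r_0,1)}\setminus S$ such that, for all large $n$,
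\[
\iota_n(F_z)=q^n\sum_{j\in\Z}\exp^*_{\id}(z_{n,-j}).
\]
It satisfies $\psi F_z=F_z$, and its residues along $S$ are the non-identity components of the elements $\exp^*(z_{n,j})$.
\end{btheorem}

In particular the identity component of $\exp^*$, taken over all twists, determines the other components by analytic continuation. We call $z$ \emph{regular} if $F_z$ has no singularities. All classes are regular if and only if all Hodge-Tate weights of $V$ at the non-identity embeddings are $\geq1$ (Cor.~\ref{cor:reg}). In \cite{SV} these weights are equal to $1$. In the opposite case the singularities supply the missing rank.

\begin{btheorem}[Theorem \ref{thm:image}]
Suppose that $V$ and $W$ have no nonzero invariants over $L_\infty$. Then the $F_z$ are exactly the $\psi$-invariant sections whose singular parts lie in $\Fil^0$. If the Hodge-Tate weights of $V$ at the non-identity embeddings are $\leq0$, then $z\mapsto F_z$ is an isomorphism
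\[
D(\Gamma,L)\otimes_{o_L[[\Gamma]]}H^1_{Iw}(L_\infty/L,V)\xrightarrow{\ \cong\ }H^0\big(\B_{(r_0,1)}\setminus S,\,M(V)\big)^{\psi=1}.
\]
\end{btheorem}

The condition on the weights can always be reached by twisting with a power of the character $N_{L/\Qp}(\chi)\chi^{-1}$ of $\Gamma$, and this merely twists $H^1_{Iw}$.

For regular classes we express the Tate pairing as a residue (Theorem \ref{thm:pairing}). In the crystalline case this gives the following reciprocity formula, in which $\mathfrak M$ is the Mellin transform and $[\ ,\ ]$ is the crystalline duality pairing.

\begin{btheorem}[Theorem \ref{thm:rec}]
Let $V$ be any crystalline representation. If $z\in\HH(V)$ and $z'\in\HH(W)$ are regular, with $(1-\vp)F_z=\mathfrak M(\lambda)$ and $(1-\vp)F_{z'}=\mathfrak M(\lambda')$, then
\[
\nabla\{z,z'\}_{Iw}=-\sigma_{-1}[\lambda,\lambda'^{\,\iota}].
\]
\end{btheorem}

Together with Theorem 2 this yields a big exponential map and Perrin-Riou's reciprocity law for it (Cor.~\ref{cor:PR}).

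It remains to ask what the regulator of a non-regular class is. For $L$ unramified and $V$ crystalline let $a_j$ be a coordinate of $\exp^*(z_{0,-j})$, corrected by the Euler factor \eqref{f:euler}. Perrin-Riou's theory would predict that $j!\,\Omega^{-j}a_j$ is locally analytic in $j$, where $\Omega$ is the Lubin-Tate period. Under the hypotheses of section \ref{sec:regulator} we find instead the following.

\begin{btheorem}[Theorem \ref{thm:regulator}]
There is a locally analytic function $g$ on $\Z/(q-1)\times\Zp$ such that, for all $j\geq0$,
\[
\frac{j!\,a_j}{\Omega^j}=g(j)+\sum_{\substack{n\geq1\\ n\equiv-j\bmod q-1}}\frac{(-1)^{n-1}\Omega^n\,a_{-n}}{(n-1)!}\cdot\frac1{j+n}.
\]
The left hand side is bounded for every coordinate if and only if $z$ is regular.
\end{btheorem}

So the regulator is a $p$-adic analogue of a monogenic function in Borel's sense. Its poles lie at the twists where one expects a Bloch-Kato logarithm, and the residues are obstructions to the existence of that logarithm.

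Our method avoids the \'etale $(\vp,\Gamma)$-module of $V$. We view $z$ as a linear form on the $L$-analytic vectors of $H^1(L_\infty,W)$ and evaluate it on Kummer classes of functions on circles. This gives one Laurent series for each circle. A residue theorem on the Fargues-Fontaine curve shows that these series differ by Cauchy transforms of distributions on $S$, so that they glue. The main external inputs are Berger's description of $L$-analytic vectors \cite{Be16}, its extension to $B$-pairs by Poyeton \cite{Po}, Morita's duality \cite{Mo}, and Kato's formula for $\exp^*$ \cite{Ka}. The coadmissibility theorem of \cite{SS} is used only in the last step of the proof of Theorem 2. Our way of writing cocycles with period rings follows \cite{Co,CC,BF}.

\section{Notation}\label{sec:not}

Let $L\subseteq\Cp$ be of degree $d>1$ over $\Qp$, with prime element $\pi$, residue field of order $q=p^f$, and maximal unramified subfield $L_{nr}$. We normalize $|p|=p^{-1}$, and all radii lie in $p^{\mathbb Q}$. The Lubin-Tate group is taken with $[\pi](Z)=Z^q+\pi Z$ on the open unit disk $\B$ over $L$. Let $\B_I$ be the annulus $|Z|\in I$. Fix a generator $\eta=(\eta_n)$ of the Tate module and put
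\[
L_n=L(\eta_n),\quad H=G_{L_\infty},\quad \Gamma_n=\Gal(L_\infty/L_n),\quad \rho=|\eta_1|=|\pi|^{1/(q-1)}.
\]
Thus $L_0=L$ and $\chi:\Gamma=\Gamma_0\cong o_L^\times$. Let $t=\log_{LT}$ and $\partial=d/dt$. The function $t$ is an isometric coordinate on the disk $|Z|<\rho$. We write $\oint_r$ for the residue of a differential form on the circle $|Z|=r$.

``Analytic vector'' means locally $L$-analytic vector for $\Gamma$. The element $\nabla=1\in\operatorname{Lie}\Gamma$ acts on functions as $t\partial$. The operator $\vp$ is induced by $[\pi]$, and $\psi=q^{-1}\vp^{-1}\Tr$ is its left inverse.

By \cite{ST1} there is a period $\Omega$ with $|\Omega|=|p|^{1/(p-1)}/\rho$ such that $E_a:=\exp(a\Omega t)\in o_{\Cp}[[Z]]$ for $a\in o_L$. As $\zeta$ runs through the $\pi^n$-torsion points, $a\mapsto E_a(\zeta)$ runs through the characters of $o_L/\pi^n$. The Mellin transform $\mathfrak M:D(\Gamma,\Cp)\cong\cO_{\Cp}(\B)^{\psi=0}$ sends $\gamma$ to $E_{\chi(\gamma)}$. Since polynomials are dense in the locally analytic functions, a distribution on $\Gamma_n$ which kills $\chi^j$ for all large $j$ is zero.

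Throughout, $V$ is an $L$-linear de Rham representation of $G_L$ and $W=V^*(1)$. The cyclotomic character has Hodge-Tate weight $1$. We identify $V(\chi^j)$ with $V$ as a vector space by means of $\eta$. Let $\langle\ ,\ \rangle_n$ be the $L$-valued Tate pairing on $H^1(L_n,-)$; it is antisymmetric. The map $\exp$ is the connecting map of the fundamental exact sequence \cite{BK}, and $\exp^*$ is its transpose for the trace of the de Rham pairing $[\ ,\ ]$. We fix the sign of the invariant map so that Kato's theorem \cite[II, Thm.~1.4.1]{Ka} reads as follows:
\begin{equation}\label{f:kato}
\text{the image of $c$ in $H^1(L_n,B_{dR}^+\otimes_{\Qp}V)$ is the class of $\log\chi_{cyc}\cdot\exp^*(c)$.}
\end{equation}

Put $\Pi=H^1(H,W)$. By Tate duality $\Pi=\operatorname{Hom}_{cts}(H^1_{Iw}(T),L)$ for a lattice $T\subseteq V$. So $\Pi$ is an admissible Banach representation of $\Gamma$ with dual $H^1_{Iw}(V)$. By \cite[Thm.~7.1]{ST2} the dual of its space of analytic vectors $\Pi^{an}$ is $\HH(V)$. The specializations of $z\in\HH(V)$ are determined by
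\[
\langle z_{n,-j},c\rangle_n=z(c|_H)\qquad\text{for }c\in H^1(L_n,W(\chi^j)).
\]
The Iwasawa pairing $\HH(V)\times\HH(W)\to D(\Gamma,L)$ is linear in the first variable and satisfies
\begin{equation}\label{f:Iw}
\int_{\Gamma_n}\chi^j\,d\{z,z'\}_{Iw}=\langle z_{n,-j},z'_{n,j}\rangle_n .
\end{equation}

\section{Period points and Kummer maps}

\subsection{Period rings}

We recall some facts from \cite{FF} and \cite[\S3]{Be16}. Let $\omega\in W(o_{\Cp^\flat})\otimes_{o_{L_{nr}}}o_L$ be the lift of the element $\bar\omega$ defined by $\eta$ which satisfies $\vp(\omega)=[\pi](\omega)$ and $\gamma(\omega)=[\chi(\gamma)](\omega)$. Here $\vp=\vp_p^f\otimes1$. For a closed interval $I\subseteq(0,1)$ let $\Bt^I$ be the usual Banach algebra, with the Gauss norms indexed by $|[\bar\omega]|_r=r\in I$. These algebras form a sheaf in $I$, and $\vp:\Bt^I\cong\Bt^{I^{1/q}}$. If $I\subseteq(|\pi|,1)$, then $Z\mapsto\omega$ embeds $\cO(\B_I)$ into $(\Bt^I)^H$. The structure sheaf of the Fargues-Fontaine curve has $H^0=L$ and $H^1=0$ (see also \cite[\S II.2]{FS}), which means that
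\begin{equation}\label{f:cech}
0\to L\to\Bt^{[r^q,r]}\xrightarrow{\ \vp-1\ }\Bt^{[r,r]}\to0
\end{equation}
is exact.

The radii $c_k:=\rho^{q/p^k}$, $k\in\Z$, are called \emph{critical}. The zeros of Fontaine's element $t_{cyc}$ on $\Bt^I$ are simple. They correspond to the pairs $(k,\sigma)$ with $c_k\in I$ and $\sigma:L\to\Cp$ an embedding which induces $\vp_p^{-k}$ on $L_{nr}$. The completion at such a zero is $\vp_p^{-k}\otimes\sigma:\Bt^I\to B_{dR}^+$. The element $t$ vanishes exactly at the pairs $(fn,\id)$. There the completion is $\iota_n=\vp^{-n}$, and $\iota_n(Z)=\eta_n+_{LT}\exp_{LT}(t/\pi^n)$. The other pairs are the zeros of $t':=t_{cyc}/t$.

Let $B_k^+$ be the product of the completions at the pairs $(k,\sigma)$ with $\sigma\neq\id$, let $d_k$ be the number of factors, and put $B_k=B_k^+[1/t']$. If $k$ runs through $f$ consecutive integers, then
\[
B_{dR}\otimes_{\Qp}L=B_{dR}\times\prod\nolimits_kB_k ,
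\]
compatibly with the inclusion $B_e\otimes_{\Qp}L\subseteq\Bt^I[1/t_{cyc}]$. Correspondingly $D_{dR}(V)=D_{\id}(V)\oplus\bigoplus_kD_k(V)$. We write $D_{k,L_n}$ for the same summand over $L_n$, and $\exp^*_{\id}$ for the first component of $\exp^*$. With our identifications $\exp^*_{\id}(z_{n,-j})$ lies in $t^jL_n\otimes_LD_{\id}(V)$.

\subsection{The period points}

Suppose that $c_k>|\pi|$. Let $\Xi_k$ be the set of all $w\in G_{\Qp}\setminus G_L$ which induce $\vp_p^k$ on $L_{nr}$. For $w\in\Xi_k$ the homomorphism $b\otimes l\mapsto w(\theta(\vp_p^{-k}b))\,l$ is $L$-linear. Let $s_{k,w}\in\B(\Cp)$ be the image of $\omega$, and put
\[
S_k:=\{s_{k,w}:w\in\Xi_k\},\qquad S:=\bigcup\nolimits_kS_k .
\]
The set $S_k$ is compact and lies on the circle of radius $c_k$. The function $t$ has no zero on it. For $\gamma\in G_L$ we have
\[
s_{k,\gamma w}=\gamma(s_{k,w}),\qquad s_{k,w\gamma}=[\chi(\gamma)](s_{k,w}),\qquad [\pi](s_{k+f,w})=s_{k,w}.
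\]

\begin{lemma}\label{lem:orbits}
The group $\Gamma$ acts freely on $S_k$ with $d_k$ orbits.
\end{lemma}

\begin{proof}
The action is free since $t\neq0$ on $S_k$. The set $\Xi_k/G_L$ has $d_k$ elements. So we have to show that $s_{k,w}=s_{k,w'}$ implies $w'\in wG_L$. Let $E$ be the Galois closure of $L$ over $\Qp$. For $\gamma\in G_E$ we have $\gamma(s_{k,w})=[\chi(w^{-1}\gamma w)](s_{k,w})$, hence $\chi(w^{-1}\gamma w)=\chi(w'^{-1}\gamma w')$. By local class field theory this gives $N_{E/L}(w^{-1}u)=N_{E/L}(w'^{-1}u)$ for all $u\in o_E^\times$. The automorphisms of $E$ are multiplicatively independent on $o_E^\times$. Therefore $G_Lw^{-1}=G_Lw'^{-1}$.
\end{proof}

The union $U$ of the closed disks of a small radius around the points of $S_k$ is a $\Gamma$-stable rational subdomain of $\B$ over $L$. Let $A_k=\varinjlim_U\cO(U)$ be the ring of germs along $S_k$. It is a space of compact type, hence reflexive. For $a$ near $1$ we have $[a](Z)=Z+_{LT}\exp_{LT}((a-1)t)$. So $\Gamma$ acts analytically on each $\cO(U)$. The same formula shows that after base change to $\Cp$ the ring $A_k$ becomes $C^{an}(\Gamma,\Cp)^{d_k}$, with $t$ a multiple of $\chi$ on each factor.

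For a differential form which is holomorphic on $U\setminus S_k$, let $\res_k$ be the sum of its residues along the boundaries of finitely many small disjoint disks covering $S_k$. We use the following form of the duality in \cite{Mo}. The pairing $(F,g)\mapsto\res_k(Fg\,dZ)$ identifies the Fr\'echet space of holomorphic functions on $\mathbb P^1\setminus S_k$ vanishing at $\infty$ with the dual of $A_k$. The inverse map is the Cauchy transform. Hence a function on $\B_I\setminus S$, for a closed interval $I$ with non-critical end points, is uniquely the sum of a function on $\B_I$ and finitely many Cauchy transforms.

An element of $B_k^+/t'^N$ is power bounded as soon as its image in $B_k^+/t'$ is. Therefore $Z\mapsto\omega$ extends uniquely to a continuous $\Gamma$-equivariant homomorphism $A_k\to(B_k^+)^H$.

We also need a device for producing smooth vectors, which we take from \cite{BC}. By the Ax-Sen-Tate theorem, $t$ can be approximated uniformly on $S_k$ by locally constant Galois equivariant functions $\xi$, and these lie in $A_k$. For an analytic vector $v$ in a module over $A_k$ put
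\begin{equation}\label{f:P}
P_\xi(v)=\sum_{i\geq0}\frac{(-\log(t/\xi))^i}{i!}\,\nabla^iv .
\end{equation}
The vectors $\nabla^iv/i!$ grow at most exponentially. So the series converges for $\xi$ close to $t$, and $P_\xi(v)$ tends to $v$ as $\xi$ tends to $t$. An element $\gamma$ near $1$ acts on $v$ by $\exp(\log\chi(\gamma)\nabla)$ and adds $\log\chi(\gamma)$ to $\log(t/\xi)$. Hence it fixes $P_\xi(v)$.

\begin{lemma}\label{lem:germs}
\begin{itemize}
\item[i.] The map $A_k\to B_k^+/t'$ is injective, and $A_k^{\Gamma_n}=B_k^{G_{L_n}}$ for all $n$.
\item[ii.] For $i\neq0$ there is no nonzero analytic vector in $(t'^iB_k^+/t'^{i+1}B_k^+)^H$.
\end{itemize}
\end{lemma}

\begin{proof}
i. A germ in the kernel vanishes on $S_k$, which has no isolated points, so it is zero. The ring $A_k^{\Gamma_n}$ consists of the Galois equivariant functions on $S_k/\Gamma_n$. By Lemma \ref{lem:orbits} its dimension over $\Qp$ is $d_k[L_n:\Qp]$, which is also the dimension of $B_k^{G_{L_n}}$.

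ii. For an analytic $v$ the vector $P_\xi(v)$ lies in $\Cp(i)^{d_k}$ and is fixed by an open subgroup of $G_L$. By Tate's theorem it is zero. Now let $\xi$ tend to $t$.
\end{proof}

\subsection{The analytic module of a de Rham representation}

In the $B$-pair of $V$ replace each lattice $B_k^+\otimes_LV$ by $B_k^+\cdot D_k(V)$. The resulting $B$-pair is $L$-analytic, i.e., its $\Cp$-representations at the non-identity embeddings are trivial. By \cite[Thm.~A]{Po} such $B$-pairs are equivalent to $L$-analytic $(\vp,\Gamma)$-modules over the Robba ring; the coefficients descend to $L$ by Galois descent. We obtain a radius $r_0\geq|\pi|$ and a free $L$-analytic $(\vp,\Gamma)$-module $M(V)$ on $\B_{(r_0,1)}$ with equivariant identifications
\begin{equation}\label{f:M}
\Bt^I[1/t']\otimes M(V)^I=\Bt^I[1/t']\otimes_LV\qquad\text{for }I\subseteq(r_0,1).
\end{equation}
Here $M(V)^I$ is the module of sections over $\B_I$, on which $\Gamma$ acts analytically. From now on $c_k>r_0$, and $M(V)_k$ denotes the module of germs along $S_k$.

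If $V$ is crystalline we take $r_0=|\pi|$ and let $M(V)$ be the Kisin-Ren module \cite{KR} of $D_{cris,L}(V)=(B_{cris}\otimes_{L_{nr}}V)^{G_L}$. It consists of those $x\in\cO[1/t]\otimes_LD_{cris,L}(V)$ for which all $\iota_n(x)$ lie in $\Fil^0$. In this case \eqref{f:M} follows from the comparison isomorphism of \cite[\S3]{Be02}.

Let $\varepsilon$ be the basis of $L(1)$ corresponding to $t_{cyc}$ and put $\mathbf e=t'^{-1}\otimes\varepsilon$. Then $\gamma\mathbf e=\chi(\gamma)\mathbf e$ and $\vp\mathbf e=\frac\pi q\mathbf e$. We identify $\cO\mathbf e$ with the module of differentials by $\mathbf e\mapsto dt$, so that $\vp$ becomes $q^{-1}[\pi]^*$. We take $M(W)=\operatorname{Hom}(M(V),\cO\mathbf e)$, which satisfies \eqref{f:M} for $W$. Write $\langle F,v\rangle$ for the differential obtained by pairing sections $F$ of $M(V)$ and $v$ of $M(W)$. Then
\begin{equation}\label{f:adj}
\oint_{r^{1/q}}\langle F,\vp v\rangle=\oint_r\langle\psi F,v\rangle,\qquad \res_{k+f}\langle F,\vp g\rangle=\res_k\langle\psi F,g\rangle .
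\end{equation}
Here $F$ may have singularities along $S$; the operator $\psi$ preserves such sections because $[\pi](S_{k+f})=S_k$.

\begin{lemma}\label{lem:local}
\begin{itemize}
\item[i.] For large $n$ the image of $M(V)$ under $\iota_n$ generates $L_n((t))\otimes_LD_{\id}(V)$ over $L_n((t))$.
\item[ii.] We have $M(V)_k=A_k\otimes_{A_k^\Gamma}D_k(V)$ and
\[
M(V)_k^0:=M(V)_k\cap(B_k^+\otimes_LV)=A_k\otimes_{A_k^\Gamma}\Fil^0D_k(V).
\]
The spaces $D_{k,L_n}(V(\chi^j))=t^{-j}D_{k,L_n}(V)$ lie in $M(V)_k$ and span a dense subspace.
\end{itemize}
\end{lemma}

\begin{proof}
i. The analytic vectors of $\widehat{L_\infty}$ are $L_\infty$ \cite[\S2]{Be16}. By induction on the order in $t$, the $L_n[[t]]$-span $N_n$ of the image lies in $L_\infty((t))\otimes D_{\id}(V)$. So $\nabla$ is semisimple with integer eigenvalues on each $N_n/t^iN_n$, and $N_n$ has a basis of eigenvectors. These are of the form $t^jx$ with $x\in L_m\otimes D_{\id}(V)$ for some $m$. Since $\iota_{n+1}\vp=\iota_n$, we have $N_{n'}=L_{n'}\otimes_{L_n}N_n$ for $n'\geq n$. The assertion follows for $n'\geq\max(m,n)$.

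ii. Apply $P_\xi$ to a basis of $M(V)$. For $\xi$ close to $t$ we get a basis of $M(V)_k$ which is fixed by some $\Gamma_n$. By \eqref{f:M} it is a basis of $B_k\otimes V$, hence of $D_{k,L_n}(V)$ over $B_k^{G_{L_n}}=A_k^{\Gamma_n}$. This proves the first equality. The second follows on choosing a basis adapted to the filtration, because $A_k\cap t'B_k^+=0$. Finally, locally polynomial functions of $t$ are dense in $A_k$.
\end{proof}

\subsection{The Kummer maps}

Let $r$ be non-critical. Tensoring \eqref{f:cech} with $W$ gives a connecting map
\[
\kappa_r:(\Bt^{[r,r]}\otimes_LW)^H\longrightarrow\Pi,\qquad\text{with }\ \kappa_{r^{1/q}}\circ\vp=\kappa_r .
\]
The fundamental exact sequence gives connecting maps
\[
\delta_{\id}:(B_{dR}/B_{dR}^+\otimes_LW)^H\to\Pi,\qquad\delta_k:(B_k/B_k^+\otimes_LW)^H\to\Pi .
\]
On the summands of $D_{dR,L_n}(W(\chi^j))$ they agree with $\exp$ followed by restriction to $H$. All these maps are $\Gamma$-equivariant. By the open mapping theorem they are continuous once the order of the pole is bounded. So they induce continuous maps from $M(W)^{[r,r]}$ and $M(W)_k$ to $\Pi^{an}$.

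\begin{proposition}[Residue theorem]\label{prop:res}
Let $r<r'$ be non-critical and let $v\in(\Bt^{[r,r']}[1/t_{cyc}]\otimes_LW)^H$. Then
\[
\kappa_{r'}(v)-\kappa_r(v)=\sum_{r<c_{fn}<r'}\delta_{\id}(\iota_nv)+\sum_{r<c_k<r'}\delta_k(v).
\]
\end{proposition}

\begin{proof}
By subdividing we may assume $r'^q<r$. Choose $b\in\Bt^{[r^q,r]}\otimes W$ and $b'\in\Bt^{[r'^q,r']}\otimes W$ with $(\vp-1)b=v$ on the circle $r$ and $(\vp-1)b'=v$ on the circle $r'$. Choose $b''\in B_e\otimes_{\Qp}W$ with the same polar parts as $v$ over $[r,r']$ and with no poles over $[r'^q,r]$. Define
\[
u=b'-b-b''\ \text{ over }[r'^q,r],\qquad u=b'-\vp(b)-b''+v\ \text{ over }[r,r'].
\]
The two expressions have no poles and agree at $r$. So $u\in\Bt^{[r'^q,r']}\otimes W$. At $r'$ we find $(\vp-1)u=(\vp-1)b'-v=0$, hence $u\in W$. Therefore the cocycle $h\mapsto(h-1)(b'-b-b'')$ on $H$ is a coboundary.
\end{proof}

\section{Coleman functions}

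\subsection{Construction and interpolation}

Let $\cC(V)$ be the space of all sections $F$ of $M(V)$ over $\B_{(r_0,1)}\setminus S$ such that
\[
\psi F=F\qquad\text{and}\qquad\res_k\langle F,M(W)_k^0\rangle=0\ \text{ for all }k.
\]
The second condition is what we mean by saying that the singular parts lie in $\Fil^0$. The space $\cC(V)$ is a Fr\'echet module over $D(\Gamma,L)$. Since $\B_{(r_0,1)}\setminus S$ is smooth and connected, a section is determined by its expansion at one point or on one circle.

\begin{theorem}\label{thm:col}
There is a unique continuous $D(\Gamma,L)$-linear map $\HH(V)\to\cC(V)$, $z\mapsto F_z$, such that
\begin{equation}\label{f:def}
\oint_r\langle F_z,v\rangle=z(\kappa_r(v)),\qquad\res_k\langle F_z,g\rangle=z(\delta_k(g))
\end{equation}
for all non-critical $r>r_0$, all $v\in M(W)^{[r,r]}$ and all $g\in M(W)_k$. Moreover:
\begin{itemize}
\item[i.] $\iota_n(F_z)=q^n\sum_j\exp^*_{\id}(z_{n,-j})$ for all large $n$;
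\item[ii.] $\res_k\langle F_z,x\rangle=\langle z_{n,-j},\exp x\rangle_n$ for all $n\geq0$, $j\in\Z$ and $x\in D_{k,L_n}(W(\chi^j))$.
\end{itemize}
\end{theorem}

\begin{proof}
Fix a basis of $M(V)$. The continuous linear form $z\circ\kappa_r$ on $M(W)^{[r,r]}$ is the residue pairing with a vector $F_r$ of formal Laurent series which is bounded at the radius $r$. By Prop.~\ref{prop:res}, $F_r$ does not change while $r$ varies between two consecutive critical radii. So it converges on the open annulus between them.

Now let $c_{k-1}<r<c_k<r'<c_{k+1}$. The Cauchy transform of $z\circ\delta_k$ gives a section $C_k$ of $M(V)$, holomorphic outside $S_k$, with $\res_k\langle C_k,g\rangle=z(\delta_kg)$. By \eqref{f:M} an element $v\in M(W)^{[r,r']}$ has poles only along $t'$. Hence Prop.~\ref{prop:res} and the usual residue theorem give
\[
\oint_{r'}\langle F_{r'},v\rangle-\oint_r\langle F_r,v\rangle=z(\delta_kv)=\oint_{r'}\langle C_k,v\rangle-\oint_r\langle C_k,v\rangle .
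\]
So $F_{r'}-C_k$ and $F_r-C_k$ have the same Laurent expansion, which therefore converges on $\B_{[r,r']}$. Adding $C_k$ we obtain a section on $\B_{[r,r']}\setminus S_k$ which extends both $F_r$ and $F_{r'}$. These sections glue to a section $F_z$ satisfying \eqref{f:def}.

The relation $\kappa_{r^{1/q}}\vp=\kappa_r$ and \eqref{f:adj} give $\psi F_z=F_z$. As $\delta_k$ kills $M(W)_k^0$, we get $F_z\in\cC(V)$. The map $z\mapsto F_z$ is $\Gamma$-equivariant, and it is continuous by the closed graph theorem. So it is $D(\Gamma,L)$-linear. Assertion ii.\ is a special case of \eqref{f:def}, by Lemma \ref{lem:local}.

For i.\ let $x\in t^{-j}L_n\otimes D_{\id}(W)$ and take $r,r'$ as above with $k=fn$. By Lemma \ref{lem:local} there is a $v\in M(W)^{[r,r']}[1/t]$ such that $\iota_n(v)-x$ vanishes to any prescribed order. We apply both residue theorems to $v$ and cancel the terms which agree by \eqref{f:def}. What remains is
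\[
\langle z_{n,-j},\exp x\rangle_n=z(\delta_{\id}x)=\Tr_{L_n/L}\big(\res_{Z=\eta_n}\langle F_z,v\rangle\big).
\]
We have $\iota_n(t)=\pi^{-n}t$ and $\iota_n(\mathbf e)=(q/\pi)^n\,t\cdot(t_{cyc}^{-1}\otimes\varepsilon)$. So the residue at $\eta_n$ is $q^{-n}$ times the constant term of $[\iota_nF_z,x]\in L_n((t))$. Since $x$ is arbitrary, the term of degree $j$ of $\iota_nF_z$ is $q^n\exp^*_{\id}(z_{n,-j})$.
\end{proof}

We call $z$ \emph{regular} if $F_z$ extends holomorphically across $S$. By \eqref{f:def} this means that $z$ kills every $\delta_k(M(W)_k)$. By Lemma \ref{lem:local}.ii it also means that $\exp^*(z_{n,j})=\exp^*_{\id}(z_{n,j})$ for all $n$ and $j$.

\begin{lemma}\label{lem:BK}
For all large $j$ the following hold for every $n$. The map $\exp$ is injective on the tangent space of $W(\chi^j)$ over $L_n$. The kernel of $\exp^*$ on $H^1(L_n,V(\chi^{-j}))$ is $\exp\big(\bigoplus_kD_{k,L_n}(V(\chi^{-j}))\big)$.
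\end{lemma}

\begin{proof}
The spaces $D_{cris}$ of $V$ and $W$ over $L_n$ become stationary as $n$ grows, and twisting by $\chi^j$ multiplies $\vp$ by $\pi^{-j}$. So for large $j$, independently of $n$, there are no $\vp_p$-invariants in $D_{cris}$ of $V(\chi^{-j})$ or of $W(\chi^j)$. By \cite[Prop.~3.8, Cor.~3.8.4]{BK} the map $\exp$ is then injective and $\ker(\exp^*)=H^1_g=H^1_e$. For large $j$ the identity component of the tangent space of $V(\chi^{-j})$ is zero.
\end{proof}

\begin{corollary}\label{cor:reg}
All classes in $H^1_{Iw}(V)$ are regular if and only if all Hodge-Tate weights of $V$ at the non-identity embeddings are $\geq1$.
\end{corollary}

\begin{proof}
The condition says that $\Fil^0D_k(W)=D_k(W)$ for all $k$. If it holds, then $\delta_k$ vanishes on $M(W)_k$. If it fails, then by Lemma \ref{lem:BK} there is, for large $j$, an $x\in D_k(W(\chi^j))$ with $\exp x\neq0$. For large $j$ we also have $H^1(\Gamma,W^H(\chi^j))=0$, so that $\delta_k(x)\neq0$ in $\Pi$. Some element of the dual $H^1_{Iw}(V)$ of $\Pi$ does not kill it.
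\end{proof}

\subsection{The image of the Coleman map}

We use two results from the literature.
\begin{itemize}
\item[(A)] If $I=[c_{fn},c_{fn'}]$ with $n\leq n'$ large, then every analytic vector $x\in(\Bt^I)^H$ satisfies $\vp^m(x)\in\cO(\B_{I^{1/q^m}})$ for some $m$ \cite[Thm.~4.4]{Be16}.
\item[(B)] For an $L$-analytic $(\vp,\Gamma)$-module $M$ over the Robba ring, $M^{\psi=1}$ is a finitely presented coadmissible $D(\Gamma,L)$-module \cite[Thm.~3]{SS}.
\end{itemize}

\begin{theorem}\label{thm:image}
Suppose that $V^H=W^H=0$. Then $\HH(V)\to\cC(V)$ is surjective, and its kernel consists of the classes with $\exp^*(z_{n,j})=0$ for all $n$ and $j$. If the Hodge-Tate weights of $V$ at the non-identity embeddings are $\leq0$, then
\[
\HH(V)\xrightarrow{\ \cong\ }H^0\big(\B_{(r_0,1)}\setminus S,\,M(V)\big)^{\psi=1}.
\]
\end{theorem}

\begin{proof}
\textit{Step 1: The kernel.} Its description follows from Theorem \ref{thm:col} and the compatibility of $\exp^*$ with corestriction. Assume the condition on the weights. Then $M(W)_k^0=0$, so $\cC(V)$ is the space displayed above. By Lemma \ref{lem:BK} the map $\exp^*$ is injective on $H^1(L,V(\chi^{-j}))$ for large $j$. Hence $F_z=0$ implies $z_{0,-j}=0$ for all large $j$.

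By our hypothesis all twists of $V$ by characters of $\Gamma$ have cohomology only in degree $1$. So the perfect complex of Iwasawa cohomology reduces to a finitely generated projective $o_L[[\Gamma]][1/p]$-module, whose fibre at $\chi^j$ is $H^1(L,V(\chi^{-j}))$. Thus $z$ lies in a projective $D(\Gamma,L)$-module and vanishes at $\chi^j$ for all large $j$. It follows that $z=0$.

\textit{Step 2: Every continuous linear form on $\cC(V)$ can be written as}
\begin{equation}\label{f:form}
F\longmapsto\oint_r\langle F,v\rangle+\sum_{r^q<c_k<r}\res_k\langle F,g_k\rangle
\end{equation}
\textit{with $r$ non-critical and close to $1$, $v\in M(W)^{[r^q,r^{1/q}]}$ and $g_k\in M(W)_k$.}

The form is bounded by a supremum norm on some affinoid. Decompose $F$ on a larger annulus into a holomorphic part and Cauchy transforms. By the Hahn-Banach theorem and the reflexivity of $A_k$, the form is a finite sum of terms $\oint_r\langle F,v\rangle$ and $\res_k\langle F,g\rangle$. We may choose the two boundary radii to differ by a $q$-power exponent. By \eqref{f:adj} we may apply $\vp$ to any term. So we may assume that there is only one circle, with radius $r$ close to $1$.

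In a basis split $v=v^++v^-$, with $v^+$ holomorphic on $(r_0,r]$ and $v^-$ holomorphic on $[r,1)$. Move the circle to $r^q$ for $v^+$ and to $r^{1/q}$ for $v^-$; this only adds terms $\res_k$. Then apply $\vp^2$ to the term with $v^+$. After renaming $r$ we have $v\in M(W)^{[r^q,r^{1/q}]}$. Further powers of $\vp$ bring all terms into the position \eqref{f:form}.

\textit{Step 3: The image is dense.} Suppose that \eqref{f:form} kills all $F_z$. By \eqref{f:def} we have $\kappa_r(v)+\sum\delta_k(g_k)=0$ in $\Pi$. Let $N$ be large and consider
\[
\big(t'^{-N}\Bt^{[r^q,r]}\otimes W\big)^H\longrightarrow\big(\Bt^{[r,r]}\otimes W\big)^H\oplus\bigoplus_k\big(t'^{-N}B_k^+/B_k^+\otimes W\big)^H ,
\]
the map given by $\vp-1$ and the polar parts. It is injective since $W^H=0$. By the definition of the connecting maps its image is the kernel of $\kappa_r+\sum\delta_k$, hence closed. So it is a closed embedding of Banach representations. Consequently $(v,(g_k))$ is the image of an analytic vector $x$.

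The formulas $x=\vp(x)-v$ and $x=\vp^{-1}(x+v)$ extend $x$ to an analytic vector over $J=[r^{q^2},r^{1/q}]$, with poles only along $t'$. By \eqref{f:M} its coordinates in a basis of $M(W)$ are analytic vectors of $(t'^{-N'}\Bt^J)^H$ for some $N'$. Applying Lemma \ref{lem:germs}.ii to the leading polar terms, we see that they lie in $(\Bt^J)^H$. There is an interval as in (A) between $[r^q,r]$ and $J$. So, after applying a power of $\vp$ to all the data, we have $x\in M(W)^{[r^q,r]}$.

Now $g_k-x\in M(W)_k^0$. For any $F\in\cC(V)$ the value of \eqref{f:form} is therefore
\[
\oint_r\langle F,\vp x-x\rangle+\sum_k\res_k\langle F,x\rangle=\oint_{r^q}\langle F,x\rangle-\oint_r\langle F,x\rangle+\sum_k\res_k\langle F,x\rangle=0 .
\]
Density follows from the Hahn-Banach theorem.

\textit{Step 4: The image is closed.} Let $Q$ be the sum of the duals of $M(W)_k$ for $f$ consecutive values of $k$, and let $\operatorname{sg}:\cC(V)\to Q$ be the singular part. Its kernel is the module $M(V)^{\psi=1}$ of (B). Indeed, the singular parts along $S_k$ and $S_{k+f}$ determine each other by \eqref{f:adj}, and a $\psi$-invariant element over the Robba ring extends to $\B_{(r_0,1)}$.

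Choose generators $D(\Gamma,L)^m\to\HH(V)$. After base change to $\Cp$ the composite map to $Q$ is a map between finite free $D(\Gamma,\Cp)$-modules, so it has closed image. The original map is a direct summand of its base change. So it has closed image as well.

Let $F\in\cC(V)$, and write $F=\lim F_{z_i}$ by Step 3. Subtracting some $F_z$ we may assume that $\operatorname{sg}(F)=0$. By the open mapping theorem we may then change the $z_i$ by a null sequence so that they become regular. The regular classes form a closed, hence coadmissible, submodule of $\HH(V)$. By (B) and the open mapping theorem, $M(V)^{\psi=1}$ is coadmissible and carries its canonical topology. Maps between coadmissible modules have closed image \cite[\S3]{ST2}. Hence $F$ comes from a regular class.
\end{proof}

\subsection{The Iwasawa pairing as a residue}

Fix a non-critical radius $r_*>r_0$. For large $n$ let $r_n$ be the radius of the form $r_*^{1/q^N}$ with $c_{fn}<r_n<c_{f(n+1)}$.

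\begin{lemma}\label{lem:inv}
For large $n$ and all $j\in\Zp$ the operator $\nabla-j$ is invertible on $(M(V)^{[r_n,r_n]})^{\psi=0}$, and its inverse depends continuously on $j$.
\end{lemma}

\begin{proof}
We may extend scalars to $\Cp$. As in \cite[\S4.3]{SV} the space is then the direct sum of the $E_a\vp^N(M(V)^{[r_*,r_*]})$, where $a$ runs through representatives of $(o_L/\pi^N)^\times$. On such a summand $\nabla-j$ corresponds to the operator $a\Omega\pi^{-N}t+\nabla-j$ on $M(V)^{[r_*,r_*]}$. There $t$ is invertible and $\nabla$ is bounded. So for large $N$ the geometric series converges uniformly in $j$.
\end{proof}

\begin{theorem}\label{thm:pairing}
Let $z\in\HH(V)$ and $z'\in\HH(W)$ be regular. For all large $n$ and all $j\in\Z$ we have
\[
\langle z_{n,-j},z'_{n,j}\rangle_n=q^{-n}\oint_{r_n}\big\langle(\nabla-j)^{-1}(\vp-1)F_z,\ F_{z'}\big\rangle .
\]
\end{theorem}

\begin{proof}
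Both sides are continuous in $j\in\Zp$, by \eqref{f:Iw} and Lemma \ref{lem:inv}. So we may take $j$ large in the sense of Lemma \ref{lem:BK}. Put $r=r_n$, $F=F_z$ and $Y=(\nabla-j)^{-1}(1-\vp)F$. On $M(V)_k=A_k\otimes D_k(V)$ the operator $\nabla-j$ equals $t^{j+1}\partial t^{-j}$, which is surjective on germs. For $r^q<c_k<r$ choose $g_k\in M(V)_k$ with $(\nabla-j)g_k=F$. Then choose
\[
b\in\Bt^{[r^q,r]}[1/t']\otimes V\quad\text{with}\quad(\vp-1)b=Y\quad\text{and}\quad b+g_k\in B_k^+\otimes V .
\]
This is possible by \eqref{f:cech} and the fundamental exact sequence.

Write $\gamma^*=\chi(\gamma)^{-j}\gamma$ for the twisted action. For $m\geq n$ large and $\gamma\in G_{L_m}$ put
\[
u(\gamma)=\sum_{i\geq1}\frac{(\log\chi(\gamma))^i}{i!}(\nabla-j)^{i-1}F\in M(V)^{[r^q,r]},\qquad c(\gamma)=(\gamma^*-1)b+u(\gamma).
\]
Formally $u(\gamma)=\frac{\gamma^*-1}{\nabla-j}F$, so $u$ and $c$ are cocycles. We have $(\vp-1)u(\gamma)=-(\gamma^*-1)Y$, and $u(\gamma)=(\gamma^*-1)g_k$ along $S_k$. Hence $c(\gamma)$ has no poles and is fixed by $\vp$. Thus $c$ defines a class in $H^1(L_m,V(\chi^{-j}))$. Using the Kummer maps of $V$ we have
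\begin{equation}\label{f:cH}
c|_H=\kappa_r(Y)-\sum\nolimits_k\delta_k(g_k).
\end{equation}

We compute $\exp^*(c)$ by \eqref{f:kato}. In $B_k^+\otimes V$ the cocycle $c$ is the coboundary of $b+g_k$. In $B_{dR}^+\otimes_LV$ it is cohomologous to $\iota_n(u)$. If $F_i$ is the term of degree $i$ of $\iota_n(F)$, then
\[
\iota_n(u(\gamma))=\log\chi(\gamma)\,F_j+(\gamma^*-1)\sum_{i\neq j}\frac{F_i}{i-j}.
\]
Moreover $t'$ is a unit of $B_{dR}^+$, and $\log\chi_{cyc}-\log\chi$ is the coboundary of $\log t'$. Therefore $\exp^*(c)=F_j$. By Theorem \ref{thm:col} and the regularity of $z$ this equals $q^n\exp^*(z_{n,-j})$.

By Lemma \ref{lem:BK} the restriction of $c-q^nz_{n,-j}$ to $H$ lies in $\sum_k\delta_k(M(V)_k)$. The regular class $z'$ kills this space. Applying $z'$ to \eqref{f:cH} we obtain
\[
q^n\langle z'_{n,j},z_{n,-j}\rangle_n=z'(\kappa_r(Y))=\oint_r\langle Y,F_{z'}\rangle .
\]
The assertion follows from the antisymmetry of the Tate pairing.
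\end{proof}

\section{Application}

In this section $V$ is crystalline.

\subsection{The reciprocity formula and the big exponential map}

Let $\sigma_{-1}=\chi^{-1}(-1)$, and let $\lambda\mapsto\lambda^\iota$ be the involution induced by $\gamma\mapsto\gamma^{-1}$. The pairing $[\ ,\ ]$ between $D_{cris,L}(V)$ and $D_{cris,L}(W)$ is normalized by the basis $t_{cyc}^{-1}\otimes\varepsilon=t^{-1}\mathbf e$, and we extend it bilinearly. For sections we then have $\langle F,v\rangle=[F,v]\,dt/t$.

\begin{theorem}\label{thm:rec}
Let $z\in\HH(V)$ and $z'\in\HH(W)$ be regular. Suppose that $(1-\vp)F_z=\mathfrak M(\lambda)$ and $(1-\vp)F_{z'}=\mathfrak M(\lambda')$, with $\lambda\in D(\Gamma,\Cp)\otimes D_{cris,L}(V)$ and $\lambda'\in D(\Gamma,\Cp)\otimes D_{cris,L}(W)$. Then
\[
\nabla\{z,z'\}_{Iw}=-\sigma_{-1}[\lambda,\lambda'^{\,\iota}].
\]
\end{theorem}

\begin{proof}
Take $n$ so large that in addition $|\Omega t|>1$ on the circle $r_n$. For $a\in o_L^\times$ one checks directly that
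\[
(\nabla-j)^{-1}E_a=E_a\sum_{i\geq1}(j+1)\cdots(j+i-1)\,(a\Omega t)^{-i}.
\]
The circle encloses exactly the $\pi^n$-torsion points. Summing the residues there, we find that $\oint_{r_n}E_c\,t^{-i-1}dt$ equals $q^n(c\Omega)^i/i!$ for $c\in\pi^no_L$, and zero for the other $c\in o_L$. Hence, for $b\in o_L^\times$ with $a+b\in\pi^no_L$,
\[
j\,q^{-n}\oint_{r_n}\big((\nabla-j)^{-1}E_a\big)E_b\,\frac{dt}t=\sum_{i\geq1}\binom{j+i-1}{i}\Big(\frac{a+b}a\Big)^i=\Big(-\frac ab\Big)^j-1 .
\]
For the other $b\in o_L^\times$ the left hand side is zero.

In Theorem \ref{thm:pairing} we may replace $F_{z'}$ by $(1-\vp)F_{z'}$, because the first entry is killed by $\psi$. Put $\nu=\sigma_{-1}[\lambda,\lambda'^{\,\iota}]$. Since Dirac distributions span a dense subspace, we get
\[
j\int_{\Gamma_n}\chi^j\,d\{z,z'\}_{Iw}=-\int_{\Gamma_n}(\chi^j-1)\,d\nu .
\]
So for $\beta=\nabla\{z,z'\}_{Iw}+\nu$ the integral $\int_{\Gamma_n}\chi^jd\beta$ does not depend on $j$. In other words, the restriction of $\beta$ to $\Gamma_n$ is a multiple of the Dirac distribution at $1$. Replacing $z$ by $\gamma z$ shows the same for $\gamma\beta$, for every $\gamma\in\Gamma$. This forces $\beta=0$.
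\end{proof}

Suppose that $V^H=W^H=0$, and choose $h\geq1$ with $\Fil^{-h}D_{cris,L}(V)=D_{cris,L}(V)$. For $y\in(\cO(\B)\otimes D_{cris,L}(V))^{\psi=1}$ the element
\[
\nabla(\nabla-1)\cdots(\nabla-h+1)\,y=t^h\partial^hy
\]
lies in $M(V)^{\psi=1}$. By Theorem \ref{thm:image} it is the Coleman function of a regular class $\Omega_{V,h}(y)\in\HH(V)$. This class is unique modulo the kernel described there, and it is unique if the weights at the non-identity embeddings are $\leq0$. This extends the construction of \cite{BF} to non-analytic $V$. Let $h'$ and $y'$ be corresponding data for $W$.

\begin{corollary}\label{cor:PR}
If $(1-\vp)y=\mathfrak M(\mu)$ and $(1-\vp)y'=\mathfrak M(\mu')$, then
\[
\{\Omega_{V,h}(y),\Omega_{W,h'}(y')\}_{Iw}=(-1)^{h'+1}\sigma_{-1}\prod_{i=1-h'}^{h-1}(\nabla-i)\cdot[\mu,\mu'^{\,\iota}].
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:rec}, use $\nabla^\iota=-\nabla$, and cancel the non-zero divisor $\nabla$.
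\end{proof}

\subsection{The regulator map}\label{sec:regulator}

We now \textbf{assume} that $L/\Qp$ is unramified, that the Hodge-Tate weights of $V$ at the identity embedding are $\geq0$, and that no eigenvalue of $\vp$ on $D_{cris,L}(W)$ lies in $\pi^{\Z}$. The second condition can be reached by a twist. There is no condition on the other weights.

The space $D_{dR}(W(\chi^j))=D_{cris}(W(\chi^j))$ carries the absolute Frobenius $\vp_p$, and $1-\vp_p$ is invertible on it. Put
\begin{equation}\label{f:euler}
\mathcal E=(1-q^{-1}\vp_p^{-1})(1-\vp_p)^{-1}\vp_p^{1-f}.
\end{equation}
On $D_{cris,L}(W(\chi^j))$ the identity component of $\mathcal E$ is the Euler factor $(1-q^{-1}\vp^{-1})(1-\vp)^{-1}$ of \cite{BF,SV}. For $z\in\HH(V)$, $\ell\in D_{cris,L}(W)$ and $j\in\Z$ define
\[
a_j=a_j(z,\ell):=\big\langle z_{0,-j},\ \exp\mathcal E(t^{-j}\ell)\big\rangle_0 .
\]
Let $X=\Z/(q-1)\times\Zp$, which contains $\Z$ as a dense subgroup.

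\begin{theorem}\label{thm:regulator}
The numbers $b_n=(-1)^{n-1}\Omega^na_{-n}/(n-1)!$ tend to zero exponentially. There is a locally analytic function $g$ on $X$ such that
\begin{equation}\label{f:wolff}
\frac{j!\,a_j}{\Omega^j}=g(j)+\sum_{\substack{n\geq1\\ n\equiv-j\bmod q-1}}\frac{b_n}{j+n}\qquad\text{for all }j\geq0 .
\end{equation}
The left hand side is bounded in $j$ if and only if all $b_n$ vanish. This holds for every $\ell$ if and only if $z$ is regular.
\end{theorem}

\begin{proof}
\textit{Step 1: The $a_j$ as Laurent coefficients.} We have $c_f=\rho$ and $c_1>|\pi|$, and $S_f$ is empty because $L$ is unramified. Choose radii with
\[
c_{f-1}<r_-<\rho<r_+<c_{f+1}\qquad\text{and}\qquad r_+^q>|\pi| .
\]
For $x\in D_{cris,L}(W(\chi^j))$ apply Prop.~\ref{prop:res} to the intervals $[r_+^q,r_+]$ and $[r_-,r_+]$. It gives the following identities in $\Pi$:
\[
\kappa_{r_+}((1-\vp)x)=\sum_{k=1}^f\exp(\vp_p^{-k}x),\qquad\kappa_{r_+}(x)-\kappa_{r_-}(x)=\exp(\vp^{-1}x).
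\]
Since $\sum_{k=1}^f\vp_p^{-k}=\vp^{-1}(1-\vp)(1-\vp_p)^{-1}$, we deduce that
\[
\kappa_{r_+}(x)=\exp\big((1-\vp_p)^{-1}\vp^{-1}x\big),\qquad\kappa_{r_-}(x)-q^{-1}\kappa_{r_+}(x)=\exp(\mathcal Ex).
\]
The assumption on the weights gives $t\ell\in M(W)$. So $\Phi:=[F_z,\ell]$ is holomorphic on $\B_{(|\pi|,1)}\setminus S$, and in particular on $\B_{(c_{f-1},c_{f+1})}$. By \eqref{f:def} we have $a_j=\alpha_j(\Phi)$, where
\[
\alpha_j(G):=\Big(\oint_{r_-}-\frac1q\oint_{r_+}\Big)G\,t^{-j-1}dt .
\]
Note that $\alpha_j(\partial G)=(j+1)\alpha_{j+1}(G)$ and $\alpha_j(G)=\alpha_{j+1}(tG)$. For $j\geq0$ put $\Lambda_G(j)=j!\,\Omega^{-j}\alpha_j(G)$.

\textit{Step 2: If $G$ is holomorphic on the disk $|Z|\leq r_+$, then $\Lambda_G$ extends to a locally analytic function on $X$.} The residue theorem gives $\Lambda_G(j)=((\partial/\Omega)^jG_0)(0)$, where
\[
G_0=(1-\vp\psi)G=\sum_{a^{q-1}=1}E_a\,\vp(G_a)
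\]
with $G_a$ holomorphic on $|Z|\leq r_+^q$. Hence
\[
\Lambda_G(j)=\sum_aa^j\sum_{i\geq0}\binom ji\Big(\frac\pi{a\Omega}\Big)^i(\partial^iG_a)(0).
\]
We have $|(\partial^iG_a)(0)|\leq C\,|i!|\,r_+^{-qi}$, and $|i!|^{1/i}$ tends to $|p|^{1/(p-1)}=\rho|\Omega|$. As $|\pi|\rho=\rho^q<r_+^q$, the Mahler coefficients decrease exponentially. The claim follows from Amice's theorem \cite{Am}.

For $G=t/Z$ we have $G_a(0)=q^{-1}\sum_\zeta E_{-a}(\zeta)G(\zeta)=q^{-1}$, where $\zeta$ runs through the $\pi$-torsion points. So $\Lambda_{t/Z}(i,0)$ equals $1-q^{-1}$ for $i=0$ and vanishes for $i\neq0$. Consequently
\begin{equation}\label{f:zeta}
\frac{\Lambda_{t/Z}(i,s)}s=(1-q^{-1})\frac{1_{i=0}}s+g_1(i,s)
\end{equation}
with $g_1$ locally analytic on $X$.

\textit{Step 3: The polar part.} Write $\Phi=\sum_i\beta_it^i$ on the circle $r_-$. For $n\geq1$ we have $|\beta_{-n}|\leq Cr_-^n$ and $a_{-n}=(1-q^{-1})\beta_{-n}$. Since $|\Omega^n/(n-1)!|\leq\rho^{-n}$, the $b_n$ decrease exponentially.

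Put $G_n=\frac{(-1)^{n-1}}{(n-1)!}\partial^{n-1}(1/Z)$. Its only pole is at $0$, with polar part $t^{-n}$. For $|u|<\min(\rho,|Z|)$ the function $1/(Z+_{LT}\exp_{LT}u)$ has absolute value $|Z|^{-1}$. Cauchy's estimate gives $|G_n(Z)|\leq\min(\rho,|Z|)^{-n}$. So $\sum_n\beta_{-n}G_n$ converges for $|Z|>r_-$. The difference $G=\Phi-\sum_n\beta_{-n}G_n$ involves no negative powers of $t$ on $\B_{(r_-,\rho)}$. Hence it extends to the disk $|Z|\leq r_+$.

We may compute $\alpha_j$ with a slightly larger $r_-$. The rules in Step 1 give
\[
\Lambda_{G_n}(j)=\frac{(-1)^{n-1}\Omega^n}{(n-1)!}\cdot\frac{\Lambda_{t/Z}(j+n)}{j+n}.
\]
By \eqref{f:zeta} we obtain \eqref{f:wolff} with
\[
g(x)=\Lambda_G(x)+(1-q^{-1})^{-1}\sum_{n\geq1}b_n\,g_1(x+n).
\]
This function is locally analytic, since the translates of $g_1$ have the same radius of analyticity and the same norm.

\textit{Step 4: The poles can be read off from the values at $j\geq0$.} Fix $n$ and let $j=(q-1)p^i-n$ with $i\to\infty$. For $m\geq1$ we have $|j+m|^{-1}\leq j+m$, hence
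\[
\Big|\frac{(j+n)\,b_m}{j+m}\Big|\leq(q+m)\,|b_m| .
\]
The right hand side tends to zero with $m$, uniformly in $i$. For fixed $m\neq n$ the left hand side tends to zero with $i$. So $(j+n)\,j!\,\Omega^{-j}a_j$ tends to $b_n$. This shows that the left hand side of \eqref{f:wolff} is bounded only if all $b_n$ vanish. The converse is clear.

If all $b_n$ vanish, then $\Phi$ extends from $\B_{(r_-,\rho)}$ to the disk $|Z|<\rho$. By the identity theorem it has no singularities along $S_1,\dots,S_{f-1}$. If this holds for every $\ell$, then $F_z$ has no singularities along these sets. By \eqref{f:adj} it has none at all. Conversely let $z$ be regular. For $n\geq1$ the identity component of the tangent space of $W(\chi^{-n})$ is zero, and $z$ kills the other components. Hence $a_{-n}=0$.
\end{proof}

\begin{corollary}
Under the assumptions of this subsection the following are equivalent:
\begin{itemize}
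\item[i.] for all $z\in H^1_{Iw}(V)$ and all $\ell$ the function $j\mapsto j!\,\Omega^{-j}a_j(z,\ell)$ extends to a locally analytic function on $X$;
\item[ii.] all Hodge-Tate weights of $V$ at the non-identity embeddings are $\geq1$.
\end{itemize}
If ii.\ fails, then for some $z$ and $\ell$ these numbers are not the values at $\chi^j$ of any distribution on $\Gamma$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:regulator} with Cor.~\ref{cor:reg}. The values of a distribution at the characters $\chi^j$ are bounded.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:regulator} needs that no period point has absolute value $\rho$. This fails for ramified $L$, and we make no claim about \eqref{f:wolff} in that case. All results before section \ref{sec:regulator} hold for every $L$.
\end{remark}

\end{document}
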